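\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\va}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wc}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
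\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Entropy and quantitative stratification]{Quantitative stratification for supercritical semilinear elliptic equations: a proof by entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Fu, Wang, and Zhang on stationary solutions of
$$
-\Delta u=|u|^{p-1}u,\quad p>\frac{n+2}{n-2}.
$$
These are the sharp volume bound $\cL^n(B_r(S^k_{\va,r}(u)\cap B_1))\leq Cr^{n-k}$ for the quantitative strata, the $k$-rectifiability of $S^k(u)$, and the almost everywhere existence of a common plane of symmetry for all tangent pairs. No Reifenberg-type theorem, approximating surface, or induction on energy is used. Instead, we run the heat flow from a finite subset of the stratum and differentiate its entropy twice. The only unfavorable term is controlled by the monotonicity formula, and one integration gives the volume bound. Rectifiability follows from the same estimate applied to a linear image of the stratum.
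\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Problem setting and main results}
Let $n\geq3$ and $p>\frac{n+2}{n-2}$. This paper concerns the equation
\begin{equation}\label{eq}
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega\subset\R^n.
\end{equation}
Its scaling is described by the exponents
$$
a:=\frac{2}{p-1},\qquad \al:=\frac{2(p+1)}{p-1}=2a+2\in(2,n).
$$
We use the two densities
$$
e_u:=\frac{|\na u|^2}{2}-\frac{|u|^{p+1}}{p+1},\qquad m_u:=\frac{p-1}{2}|\na u|^2+\frac{p-1}{p+1}|u|^{p+1}.
$$
We identify $m_u$ with the measure $m_u\ud y$ and set $\theta_r(u,x):=r^{\al-n}m_u(B_r(x))$.

\begin{defn}[Stationary solutions]
A \emph{stationary solution} in $\Omega$ is a distributional solution $u\in(H^1\cap L^{p+1})(\Omega)$ of \eqref{eq} such that
\begin{equation}\label{stat}
\int_\Omega\big(e_u\dv Y-DY(\na u,\na u)\big)=0\quad\text{for all }Y\in C_0^\infty(\Omega,\R^n).
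\end{equation}
The set $\sing(u)$ consists of the points with no neighborhood on which $u$ is continuous.
\end{defn}

Pacard \cite{Pac93} found the monotonicity formula for these solutions and proved partial regularity. Wang and Wei \cite{WW15} analyzed their blow-up sets. Fu, Wang, and Zhang \cite{FWZ24} then adapted the quantitative stratification of Cheeger and Naber \cite{CN13} and of Naber and Valtorta \cite{NV17,NV18} to \eqref{eq}. We recall their definitions. Functions and measures are rescaled by
$$
T_{x,r}u(y):=r^au(x+ry),\qquad T_{x,r}\mu(A):=r^{\al-n}\mu(x+rA).
$$
This preserves stationary solutions, and $T_{x,r}m_u=m_{T_{x,r}u}$.

\begin{defn}[Symmetric pairs and tangent pairs]
Let $v\in L^2_{\loc}(\R^n)$ and let $\mu$ be a nonnegative Radon measure on $\R^n$.
\begin{enumerate}
\item The pair $(v,\mu)$ is \emph{$k$-symmetric} with respect to a $k$-dimensional subspace $V$ if $T_{\xi,r}v=v$ and $T_{\xi,r}\mu=\mu$ for all $\xi\in V$ and $r>0$.
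\item It is a \emph{tangent pair} of $u$ at $x$ if, for some $r_i\to0^+$, we have $T_{x,r_i}u\wc v$ in $(H^1_{\loc}\cap L^{p+1}_{\loc})(\R^n)$ and $T_{x,r_i}m_u\wc^*\mu$.
\end{enumerate}
\end{defn}

Fix a metric $d$ for the weak$^*$ convergence of nonnegative Radon measures on $B_1$, for instance the one chosen in \cite{FWZ24}.

\begin{defn}[Strata]
Let $u$ be a stationary solution in $B_{40}$. It is \emph{$(k,\va)$-symmetric} in $B_r(x)\subset B_{40}$ if some $k$-symmetric pair $(v,\mu)$ satisfies
$$
\int_{B_1}|T_{x,r}u-v|^2+d(T_{x,r}m_u,\mu)<\va.
$$
For $0\leq k\leq n-1$, $\va>0$, and $0<r<1$, put
\begin{align*}
S^k(u)&:=\{x\in B_{40}:u\text{ has no }(k+1)\text{-symmetric tangent pair at }x\},\\
S^k_{\va,r}(u)&:=\{x\in B_{10}:u\text{ is }(k+1,\va)\text{-symmetric in no }B_s(x),\ r\leq s<1\},\\
S^k_\va(u)&:=S^k_{\va,0}(u):=\textstyle\bigcap_{0<r<1}S^k_{\va,r}(u).
\end{align*}
\end{defn}

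The following are the two main theorems of \cite{FWZ24}, namely Theorems 1.16 and 1.21 there. Our contribution is a new proof of both.

\begin{thm}\label{volthm}
Let $\va>0$ and $0\leq k\leq n-1$. Let $u$ be a stationary solution in $B_{40}$ with $\theta_{40}(u,0)\leq\Lambda$. There is $C=C(\va,\Lambda,n,p)$ such that
\begin{equation}\label{vol}
\cL^n(B_r(S^k_{\va}(u)\cap B_1))\leq\cL^n(B_r(S^k_{\va,r}(u)\cap B_1))\leq Cr^{n-k}
\end{equation}
for $0<r<1$. Moreover, $\HH^k(S^k_\va(u)\cap B_R(x))\leq CR^k$ for every ball $B_R(x)$.
\end{thm}

A set is \emph{$k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover it up to an $\HH^k$-null set.

\begin{thm}\label{rectthm}
Let $\va>0$ and $1\leq k\leq n-1$, and let $u$ be a stationary solution in $B_{40}$. The sets $S^k_\va(u)$ and $S^k(u)$ are $k$-rectifiable. At $\HH^k$-a.e.\ point of either set, all tangent pairs of $u$ are $k$-symmetric with respect to one and the same $k$-dimensional subspace.
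\end{thm}

The regularity estimates in \cite[Theorem 1.26 and Corollary 1.27]{FWZ24} are consequences of Theorem \ref{volthm}. They are stated there for every order $j$. We add a hypothesis that ensures $C^j$ bounds on the regular set, since Remark \ref{counter} shows that the unrestricted statement fails for sign-changing solutions. Derivatives are taken pointwise, away from $\sing(u)$.

\begin{cor}\label{regcor}
Let $u$ be as in Theorem \ref{volthm} and let $j\geq0$ be an integer. Assume that $j<p+2$, or that $p$ is an odd integer, or that $u$ does not change sign. There is $C=C(j,\Lambda,n,p)$ such that, for $0<r\leq1$,
\begin{equation}\label{reg}
\cL^n(B_r(\sing(u)\cap B_1))+\cL^n\Big(\Big\{x\in B_1:\sum_{i=0}^jr^i|D^iu(x)|>r^{-a}\Big\}\Big)\leq Cr^{\lceil\al\rceil}.
\end{equation}
In particular, $\|D^ju\|_{L^{q_j,\infty}(B_1)}\leq C$, where $q_j=\frac{(p-1)\lceil\al\rceil}{2+j(p-1)}$.
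\end{cor}

\subsection{Difficulties and approaches}
The monotonicity formula shows that the $k$-th stratum lies near a $k$-plane at every scale, with errors whose squares are summable over scales. The difficulty is to turn this into a volume bound without loss. The planes may rotate indefinitely, and the stratum may have holes.

In \cite{FWZ24}, following \cite{NV18}, this is done with three nested covering constructions and two Reifenberg-type theorems quoted from \cite{NV17}. Those theorems are themselves proved by building approximating surfaces scale by scale. They have been refined in \cite{Mis18,ENV16}, and a related rectifiability criterion is proved in \cite{AT15}. The lecture notes \cite{DV26} give a current account of the method. We use none of these results. Our proof has three steps.

First, the defect of homogeneity of $u$ about a point $z$, measured on a fixed ball, is a quadratic polynomial in $z$. Diagonalizing it gives a $k$-plane whose distance from each $z$ is controlled by the monotonicity formula at $z$. This is a pointwise form of the $L^2$-best approximation theorem of \cite{NV17}.

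Second, let $f$ solve the heat equation starting from the uniform probability on $N$ points of the stratum at mutual distance at least $\sigma$. Let $h(t)$ be its entropy. The quantity
$$
\cW(t)=h(t)-th'(t)-\frac{n-k}{2}\log t
$$
satisfies $\cW(\sigma^2)\geq\log(N\sigma^k)-C$ and $\cW(1)\leq C$. Moreover,
$$
2t\cW'(t)=\int f\,|\Id-M|^2-(n-k),
$$
where $M$ is the normalized local covariance matrix of the points at scale $\sqrt t$. The right side is bounded below in terms of the $n-k$ smallest eigenvalues of $M$, that is, in terms of squared distances to a $k$-plane. Integrating in $t$ gives $N\sigma^k\leq C$. We never compare two planes, and the errors need not be small.

Third, we stretch the directions normal to an approximating plane by a large factor $K$ and apply the same estimate to the image. On undoing the stretch, the points that do not lie on one Lipschitz graph turn out to have $k$-dimensional content $O(1/K)$. Repeating this gives rectifiability.

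\subsection{Further discussions and remarks}
Several ingredients have a history. The formula for $h'$ is de Bruijn's identity. The formula for $h''$ is the one behind Villani's proof \cite{Vil00} of the concavity of entropy power, and $\cW$ resembles the entropy of Ni \cite{Ni04}. Reading $M$ as a conditional covariance is standard for Gaussian channels \cite{GSV05} and in stochastic localization \cite{Eld13}. Its relation to dimension is studied in \cite{WV11}. The observation that a steep plane has a thin projection goes back to Marstrand and Mattila, see \cite[Chapter 16]{Mat95}. Iterations in which a set is either graphical or has smaller content appear in \cite{Sim95,NV17}. We have not found in the literature the use of entropy for sharp volume bounds on strata, or the derivation of rectifiability by stretching.

Our flatness hypothesis (Definition \ref{flatdef}) is pointwise, whereas the hypotheses in \cite{NV17,ENV16,Mis18} are averaged. We do not reprove those theorems in general. We show that the equation supplies the pointwise hypothesis, so that they are not needed.

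\subsection{Organization of the paper}
In \S\ref{prelim} we prove the known facts about \eqref{eq} that we need, so that only textbook results are assumed. The three steps above occupy \S\ref{strat}, \S\ref{entropy}, and \S\ref{cover}. The last two of these sections do not involve the equation. The main theorems are assembled in \S\ref{main}.

\subsection{Notations and conventions}
\begin{itemize}
\item Balls are open, $B_r:=B_r(0)$, and $B_r(E)$ is the $r$-neighborhood of $E$. The symbol $\dashint$ denotes an average. Constants $C,c>0$ may vary between occurrences.
\item $\bG(n,k)$ is the set of $k$-dimensional subspaces of $\R^n$, and a \emph{$k$-plane} is a translate of one. For $V\in\bG(n,k)$, $|V\cdot\na u|$ is the length of the projection of $\na u$ onto $V$.
\item A \emph{Lipschitz $k$-graph} is the graph of a Lipschitz map $V\to V^\perp$ with $V\in\bG(n,k)$.
\item A set is \emph{$\sigma$-separated} if distinct points of it are at distance at least $\sigma$.
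\item Matrices carry the Hilbert--Schmidt norm.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Monotonicity formula and partial regularity}
We measure the failure of homogeneity about $x$ by
$$
H_xu(y):=(y-x)\cdot\na u(y)+au(y),\qquad J_R(u,x):=\int_{B_R(x)}\frac{|H_xu|^2}{|y-x|^{n+2-\al}}\ud y.
$$
Then $J_R(T_{x,r}u,\xi)=J_{rR}(u,x+r\xi)$. From the definition and Fubini's theorem,
\begin{gather}
\int_{B_R(x)}|H_xu|^2\leq R^{n+2-\al}J_R(u,x),\label{J1}\\
\int_0^\infty\rho^{\al-n-3}\Big(\int_{B_{\min\{\rho,R\}}(x)}|H_xu|^2\Big)\ud\rho=\frac{J_R(u,x)}{n+2-\al}\leq J_R(u,x).\label{J2}
\end{gather}

\begin{lem}\label{ident}
For a stationary solution $u$ and $x,\xi\in\R^n$, we have, as distributions,
\begin{align}
(p+3)e_u&=m_u+\Delta(u^2),\label{id1}\\
\xi\cdot\na e_u&=\dv((\xi\cdot\na u)\na u),\label{id2}\\
(y-x)\cdot\na e_u+\al e_u&=\dv(H_xu\,\na u).\label{id3}
\end{align}
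\end{lem}

\begin{proof}
Since $u\in H^1\cap L^{p+1}$, we may test \eqref{eq} with $u$ times a cutoff. This gives
$$
\tfrac12\Delta(u^2)=\dv(u\na u)=|\na u|^2-|u|^{p+1}.
$$
Both \eqref{id1} and the relation $\al e_u=|\na u|^2+a\dv(u\na u)$ follow. Identity \eqref{id2} is a restatement of \eqref{stat}. It implies
$$
(y-x)\cdot\na e_u=\dv\big(((y-x)\cdot\na u)\na u\big)-|\na u|^2,
$$
and adding the relation for $\al e_u$ gives \eqref{id3}.
\end{proof}

The next proposition contains all we need from Pacard's monotonicity formula \cite{Pac93}. As in \cite{FWZ24}, we use a smooth cutoff.

\begin{prop}\label{mono}
Let $u$ be a stationary solution in $B_{4R}(x)$ and let $\Theta:=\theta_{4R}(u,x)$. Then
$$
\sup_{0<r\leq R}\theta_r(u,x)+J_R(u,x)\leq C(n,p)\big(\Theta+\Theta^{\frac2{p+1}}\big).
$$
\end{prop}

\begin{proof}
Fix a smooth nonincreasing $\phi$ on $[0,\infty)$ that vanishes on $[\frac12,\infty)$ and satisfies $\phi\geq1$ and $\phi'\leq-1$ on $[0,\frac14]$. Put $\vp(y)=\phi(|y|^2)$ and $\psi(y)=-\phi'(|y|^2)$, so that $\na\vp=-2\psi y$. For $0<r\leq4R$, write $u_r=T_{x,r}u$ and
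$$
U(r):=\int u_r^2\psi,\qquad\vt(r):=\int e_{u_r}\vp+aU(r).
$$
H\"older's inequality gives $\vt(4R)\leq C(\Theta+\Theta^{2/(p+1)})$. We have $r\partial_r(u_r^2)=2u_rH_0u_r$ and, by \eqref{id3}, $r\partial_re_{u_r}=\dv(H_0u_r\na u_r)$. Hence
\begin{equation}\label{monoform}
r\vt'(r)=2\int|H_0u_r|^2\psi\geq2r^{\al-n-2}\int_{B_{r/2}(x)}|H_xu|^2.
\end{equation}
Next, $\int u_r^2\Delta\vp=4\int u_r(y\cdot\na u_r)\psi=2rU'-4aU$. Thus \eqref{id1} yields
$$
(p+3)\vt(r)=\int m_{u_r}\vp+2(rU)'.
$$
If $x$ is a Lebesgue point of $u^2$, then $U(r)\to0$ as $r\to0^+$. Since $U\geq0$ and $\vt$ is nondecreasing, integration over $(0,r)$ gives
$$
(p+3)r\vt(r)\geq\int_{r/2}^r\Big(\int m_{u_\rho}\vp\Big)\ud\rho\geq cr\,\theta_{r/4}(u,x).
$$
For fixed $r$, the two outer terms are continuous in the center $x$. So $\theta_{r/4}(u,x)\leq C\vt(r)$ holds without the Lebesgue point assumption. This bounds $\theta_r(u,x)$ for $r\leq R$ and shows that $\vt\geq0$. Finally, we integrate \eqref{monoform} against $\mathrm{d}r/r$ to get
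$$
\vt(4R)\geq2\int_{B_R(x)}|H_xu|^2\Big(\int_{2|y-x|}^{4|y-x|}r^{\al-n-3}\ud r\Big)\ud y=cJ_R(u,x),
$$
which completes the proof.
\end{proof}

In particular, if $u$ is stationary in $B_{40}$ and $\theta_{40}(u,0)\leq\Lambda$, then
\begin{equation}\label{bound}
\theta_r(u,x)+J_r(u,x)\leq\Lambda'=\Lambda'(\Lambda,n,p)\quad\text{for }x\in B_{10},\ 0<r\leq4.
\end{equation}

The following result of Pacard \cite{Pac93} is used only for Corollary \ref{regcor}. To cover sign-changing solutions, we include a proof based on the potential estimate of Hedberg and Adams \cite{Hed72,Ada75}.

\begin{prop}\label{epsreg}
There are $\va_0,C>0$, depending only on $n$ and $p$, such that every stationary solution in $B_1$ with $\theta_1(u,0)\leq\va_0$ satisfies $|u|\leq C$ in $B_{1/64}$.
\end{prop}

\begin{proof}
Let $\tau\in(0,1)$. If $\va_0$ is small, Proposition \ref{mono} and H\"older's inequality give $\dashint_{B_\rho(y)}|u|^p\leq\tau^p\rho^{-a-2}$ for $y\in B_{1/2}$ and $\rho\leq\frac18$.

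Let $B=B_r(x)$ with $x\in B_{1/4}$ and $r\leq\frac1{16}$. Let $g=|u|^{p-1}u\chi_B$, let $w$ be its Newtonian potential, and let $g^*$ be its Hardy--Littlewood maximal function. For $y\in B$, the bound $\dashint_{B_\rho(y)}|g|\leq\tau^p\rho^{-a-2}$ holds for all $\rho>0$, because $B\subset B_{1/8}(y)$ and $a+2<n$. Therefore
$$
|w(y)|\leq C\int_0^\infty\rho\min\{g^*(y),\tau^p\rho^{-a-2}\}\ud\rho\leq C\tau^{p-1}g^*(y)^{1/p}.
$$
The maximal theorem in $L^{(p+1)/p}$ gives $\|w\|_{L^{p+1}(B)}\leq C\tau^{p-1}\|u\|_{L^{p+1}(B)}$. Since $u-w$ is harmonic in $B$, the quantity $\Phi(r):=(\dashint_{B_r(x)}|u|^{p+1})^{1/(p+1)}$ satisfies
$$
\Phi(\beta r)\leq C_1(1+\beta^{-n}\tau^{p-1})\Phi(r)\quad\text{for }0<\beta\leq\tfrac12.
$$
Choose $\beta$ with $2C_1\leq\beta^{-1/p}$, and then $\tau$ with $\tau^{p-1}\leq\beta^n$. Iteration gives $\Phi(r)\leq Cr^{-1/p}$, so $\dashint_{B_r(x)}|u|^p\leq C/r$ for all such balls. Now take $B=B_{1/32}$. The last estimate shows that $|w|\leq C$ in $B$, and the mean value property bounds $u-w$ in $B_{1/64}$.
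\end{proof}

\subsection{Symmetry of limits and tangent pairs}
A pair $(v,\mu)$ is symmetric with respect to $V$ exactly when the distributional equations
\begin{gather}
y\cdot\na v+av=0,\qquad y\cdot\na\mu+\al\mu=0,\label{hom}\\
\xi\cdot\na v=0,\qquad\xi\cdot\na\mu=0\qquad(\xi\in V)\label{inv}
\end{gather}
hold in $\R^n$. A pair on $B_R$ that satisfies \eqref{hom} extends uniquely to a homogeneous pair on $\R^n$. A homogeneous pair that satisfies \eqref{inv} in $B_R$ satisfies it everywhere.

The next lemma corresponds to the analysis of defect measures in \cite{Mos03,FWZ24}.

\begin{lem}\label{limit}
Let $u_i$ be stationary solutions in $B_R$ with $\sup_im_{u_i}(B_R)<\infty$, $u_i\to v$ in $L^2(B_R)$, and $m_{u_i}\wc^*\mu$. Let $V\in\bG(n,k)$. Assume that $H_0u_i\to0$ and $\xi\cdot\na u_i\to0$ in $L^2(B_R)$ for every $\xi\in V$. Then $(v,\mu)$ is the restriction to $B_R$ of a pair that is $k$-symmetric with respect to $V$.
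\end{lem}

\begin{proof}
We have $v\in H^1(B_R)$, and the equations for $v$ in \eqref{hom} and \eqref{inv} are immediate. They imply that the distribution $D=\Delta(v^2)$ satisfies
$$
y\cdot\na D+\al D=0,\qquad\xi\cdot\na D=0\quad(\xi\in V).
$$
By \eqref{id1}, $(p+3)e_{u_i}\to\mu+D$ as distributions. As $\na u_i$ is bounded in $L^2$, the right sides of \eqref{id2} and \eqref{id3}, with $x=0$, tend to zero. Thus $\mu+D$ satisfies the same equations as $D$, and hence so does $\mu$.
\end{proof}

\begin{cor}\label{tangent}
Let $u$ be stationary near $x$. Every sequence $r_i\to0^+$ has a subsequence that produces a tangent pair at $x$, and every tangent pair is $0$-symmetric.
\end{cor}

\begin{proof}
Existence follows from Proposition \ref{mono} and weak compactness. By Rellich's theorem, the rescaled functions converge in $L^2_{\loc}$. Since $J_r(u,x)$ is finite for small $r$, it tends to zero with $r$. By \eqref{J1}, $H_0T_{x,r_i}u\to0$ in $L^2_{\loc}$, so Lemma \ref{limit} applies with $V=\{0\}$.
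\end{proof}

\section{Quantitative stratification}\label{strat}

In this section, $u$ is a stationary solution in $B_{40}$ with $\theta_{40}(u,0)\leq\Lambda$. We fix $\va>0$ and $0\leq k\leq n-1$.

\subsection{Nondegeneracy on the strata}
The following lemma and its pigeonhole argument are in the spirit of \cite{NV18} and \cite[\S3]{FWZ24}.

\begin{lem}\label{nondeg}
There is $\ga=\ga(\va,\Lambda,n,p)\in(0,1)$ such that, whenever $0<r\leq1$ and $x\in S^k_{\va,\ga r}(u)$,
$$
r^{\al-n}\int_{B_r(x)}|V\cdot\na u|^2\geq\ga\quad\text{for all }V\in\bG(n,k+1).
$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_i,x_i,r_i,V_i$ with $\ga_i\to0$ and $V_i\to V$. Apply \eqref{J2} and \eqref{bound}, keeping only the radii in $(\ga_i^{1/n}r_i,r_i)$. We find $s_i$ in this interval such that $w_i:=T_{x_i,s_i}u_i$ satisfies
$$
\int_{B_1}|H_0w_i|^2=s_i^{\al-n-2}\int_{B_{s_i}(x_i)}|H_{x_i}u_i|^2\leq\frac{n\Lambda'}{|\log\ga_i|}\to0.
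$$
We also have $m_{w_i}(B_1)\leq\Lambda'$ and
$$
\int_{B_1}|V_i\cdot\na w_i|^2\leq(s_i/r_i)^{\al-n}\ga_i\leq\ga_i^{\al/n}\to0.
$$
The energy bound allows us to replace $V_i$ by $V$ in this limit. Along a subsequence, $w_i$ converges in $L^2(B_1)$ and $m_{w_i}$ converges weakly$^*$. By Lemma \ref{limit}, the limit is $(k+1)$-symmetric. So $u_i$ is $(k+1,\va)$-symmetric in $B_{s_i}(x_i)$ for large $i$. This is a contradiction, since $\ga_ir_i\leq s_i<1$.
\end{proof}

\subsection{Approximating planes}
The next definition isolates the only property of the strata that is used in \S\ref{entropy} and \S\ref{cover}.

\begin{defn}[Flat sets]\label{flatdef}
Let $\Gamma\geq0$ and $0\leq\sigma<R$. A set $E\subset\R^n$ is \emph{$(k,\Gamma)$-flat on $(\sigma,R]$} if there are $k$-planes $L(x,r)$ and nondecreasing functions $F_z:(0,\infty)\to[0,\infty)$ such that, for all $x,z\in E$ and $r\in(\sigma,R]$,
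\begin{equation}\label{flat}
\dist^2(z,L(x,r))\leq r^{-n}F_z(r+|x-z|),\qquad\int_0^\infty\frac{F_z(\rho)}{\rho^{n+3}}\ud\rho\leq\Gamma.
\end{equation}
\end{defn}

Flatness passes to subsets. It is invariant under translations, and under dilations applied to $E$, $\sigma$, and $R$ together. Since $F_z$ is nondecreasing,
\begin{equation}\label{Fpoint}
F_z(\rho)\leq(n+2)\Gamma\rho^{n+2}.
\end{equation}

\begin{prop}\label{planes}
Let $0\leq\sigma<R\leq1$, and let $E\subset S^k_{\va,\ga\sigma}(u)$ be nonempty with $\diam E\leq2R$. Then $E$ is $(k,\Gamma)$-flat on $(\sigma,R]$, where
$$
\Gamma=\frac n\ga\sup_{z\in E}J_{3R}(u,z)\leq\frac{n\Lambda'}{\ga}.
$$
\end{prop}

\begin{proof}
Fix $x\in E$ and $r\in(\sigma,R]$. The function $Q(z):=\int_{B_r(x)}|H_zu|^2$ is a nonnegative quadratic polynomial on $\R^n$. It therefore has a minimum point $z_0$, and
$$
Q(z)=Q(z_0)+\int_{B_r(x)}|(z-z_0)\cdot\na u|^2.
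$$
Let $\kappa_1\leq\dots\leq\kappa_n$ be the eigenvalues of $\int_{B_r(x)}\na u\otimes\na u$, with orthonormal eigenvectors $\xi_1,\dots,\xi_n$. Lemma \ref{nondeg}, applied to the span of $\xi_1,\dots,\xi_{k+1}$, gives $n\kappa_{k+1}\geq\ga r^{n-\al}$. Set $L(x,r):=z_0+\operatorname{span}\{\xi_1,\dots,\xi_k\}$. Then
$$
\dist^2(z,L(x,r))\leq\frac{Q(z)}{\kappa_{k+1}}\leq\frac n\ga\,r^{\al-n}\int_{B_r(x)}|H_zu|^2\quad\text{for all }z\in\R^n.
$$
If $z\in E$ and $\rho=r+|x-z|$, then $r\leq\rho\leq3R$ and $B_r(x)\subset B_\rho(z)$. So the first inequality in \eqref{flat} holds with
$$
F_z(\rho):=\frac n\ga\,\rho^\al\int_{B_{\min\{\rho,3R\}}(z)}|H_zu|^2.
$$
The second follows from \eqref{J2}, and the bound on $\Gamma$ from \eqref{bound}.
\end{proof}

\section{The entropy estimate}\label{entropy}

The following theorem replaces both the discrete Reifenberg theorem and the covering constructions that accompany it. The constant $\Gamma$ is not assumed to be small.

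\begin{thm}\label{count}
Let $0\leq k\leq n-1$, and let $E$ be $(k,\Gamma)$-flat on $(\sigma,R]$ with $\diam E\leq2R$. The following hold with $C=C(n)$.
\begin{enumerate}
\item If $\sigma>0$, every $\sigma$-separated subset of $E$ has at most $Ce^{C\Gamma}(R/\sigma)^k$ points.
\item If $\sigma=0$, then $\HH^k(E)\leq Ce^{C\Gamma}R^k$.
\end{enumerate}
\end{thm}

\begin{proof}
The balls of radius $\sigma$ about a maximal $\sigma$-separated subset cover $E$. Hence (2) follows from (1) by letting $\sigma\to0^+$. To prove (1), assume that $R=1$. Let $P\subset E$ be $\sigma$-separated with $N\geq1$ points, and translate so that $0\in P$.

\smallskip
\emph{Step 1. The entropy and its derivatives.} Define
$$
G_t(y):=(2\pi t)^{-\frac n2}e^{-\frac{|y|^2}{2t}},\quad f(y,t):=\frac1N\sum_{z\in P}G_t(y-z),\quad h(t):=-\int f\log f\ud y.
$$
The weights $\omega_z:=G_t(y-z)/(Nf)$ sum to $1$. With $\bar z:=\sum_z\omega_zz$ and $\ell:=\log f$, direct differentiation gives $\na\ell=(\bar z-y)/t$ and
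\begin{equation}\label{cov}
M:=\Id+tD^2\ell=\frac1t\sum_{z\in P}\omega_z\,(z-\bar z)\otimes(z-\bar z).
\end{equation}
Let $\lambda_1\geq\dots\geq\lambda_n\geq0$ be the eigenvalues of $M=M(y,t)$.

Write $\square=\partial_t-\frac12\Delta$. From $\square f=0$ we get $\square\ell=\frac12|\na\ell|^2$, and hence $\square|\na\ell|^2=\na\ell\cdot\na|\na\ell|^2-|D^2\ell|^2$. Since $\square(fg)=f(\square g-\na\ell\cdot\na g)$ for smooth $g$, it follows that
$$
\square(f\ell)=-\tfrac12f|\na\ell|^2,\qquad\square(f|\na\ell|^2)=-f|D^2\ell|^2.
$$
Locally uniformly in $t>0$, $f$ has Gaussian decay in $y$, while $\ell$ and its derivatives grow at most polynomially. We may thus integrate over $\R^n$ to obtain
\begin{equation}\label{hder}
2th'=t\int f|\na\ell|^2=\int f\,(n-\tr M),\qquad-2t^2h''=\int f\,|\Id-M|^2.
\end{equation}
In particular, $0\leq2th'\leq n$. Set
$$
\cW(t):=h(t)-th'(t)-\frac{n-k}2\log t.
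$$
By \eqref{hder} and the inequality $(1-\lambda)^2\geq1-2\lambda$,
\begin{equation}\label{key}
2t\cW'(t)=\int f\sum_{i=1}^n(1-\lambda_i)^2\ud y-(n-k)\geq-2\int f\sum_{i>k}\lambda_i\ud y.
\end{equation}

\smallskip
\emph{Step 2. The small eigenvalues.} Fix $y\in\R^n$ and $t=r^2$ with $r\in(\sigma,1]$. Let $x$ be a point of $P$ nearest to $y$, so that $|x-z|\leq2|y-z|$ for all $z\in P$. Let $\Pi$ be the orthogonal projection onto the normal space of $L(x,r)$. As $\Pi$ has rank $n-k$, and the mean minimizes the mean square deviation,
$$
\sum_{i>k}\lambda_i\leq\tr(\Pi M)=r^{-2}\sum_{z\in P}\omega_z|\Pi(z-\bar z)|^2\leq r^{-2}\sum_{z\in P}\omega_z\dist^2(z,L(x,r)).
$$
By \eqref{flat}, the last expression is at most $r^{-n-2}\sum_z\omega_zF_z(r+2|y-z|)$, which no longer involves $x$ or the plane. Multiply by $f$, integrate in $y$, and substitute $y=z+r\zeta$ in each term. This gives
$$
\int f\sum_{i>k}\lambda_i\ud y\leq\frac1N\sum_{z\in P}\int G_1(\zeta)\,\frac{F_z((1+2|\zeta|)r)}{r^{n+2}}\ud\zeta.
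$$
Now integrate against $\mathrm{d}t/t=2\,\mathrm{d}r/r$ and substitute $\rho=(1+2|\zeta|)r$. By \eqref{key} and \eqref{flat},
\begin{equation}\label{drop}
\cW(\sigma^2)-\cW(1)\leq2\Gamma\int G_1(\zeta)(1+2|\zeta|)^{n+2}\ud\zeta=C\Gamma.
\end{equation}

\smallskip
\emph{Step 3. The endpoints.} Since $P$ is $\sigma$-separated, $\sum_{z\in P}e^{-|y-z|^2/(2\sigma^2)}\leq C$ for all $y$. Thus $f(\cdot,\sigma^2)\leq C/(N\sigma^n)$, and $h(\sigma^2)\geq\log(N\sigma^n)-C$. Together with $2th'\leq n$, this gives
$$
\cW(\sigma^2)\geq\log(N\sigma^k)-C.
$$
On the other hand, $P\subset\overline B_2$, so Jensen's inequality gives
$$
\cW(1)\leq h(1)\leq-\int f(y,1)\log G_1(y)\ud y\leq C.
$$
With \eqref{drop}, we conclude that $\log(N\sigma^k)\leq C+C\Gamma$.
\end{proof}

\section{Covering lemmas}\label{cover}

In this section, $1\leq k\leq n-1$. We deduce the following criterion from Theorem \ref{count}.

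\begin{prop}\label{rect}
There is $\delta=\delta(n)>0$ with the following property. If $E$ is $(k,\delta)$-flat on $(0,R]$ for some $R>0$, then countably many Lipschitz $k$-graphs cover $E$ up to an $\HH^k$-null set.
\end{prop}

It suffices to prove a single step of the covering.

\begin{lem}\label{step}
There is $\delta=\delta(n)>0$ with the following property. Let $0<\diam E<\infty$, and let $E$ be $(k,\delta)$-flat on $(0,10\diam E]$. Then $E$ is covered by one Lipschitz $k$-graph and countably many sets $E_j\subset E$ such that
$$
\sum_j(\diam E_j)^k\leq\tfrac12(\diam E)^k.
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{rect} given Lemma \ref{step}]
After a countable subdivision, we may assume that $\diam E\leq R/10$. Apply the lemma to $E$, then to each $E_j$, and so on. A piece that is a single point already lies on a graph. After $m$ rounds, the part of $E$ not yet on a graph is covered by sets whose diameters have $k$-th powers summing to at most $2^{-m}R^k$. Hence the part of $E$ on none of the graphs is $\HH^k$-null.
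\end{proof}

\subsection{Packing by balls of different radii}
We first extend Theorem \ref{count} to unequal radii by placing a flat disk in each ball.

\begin{lem}\label{pack}
Let $\delta_0=\frac1{16(n+2)}$, and let $E$ be $(k,\delta_0)$-flat on $(0,R]$ with $\diam E\leq R$. If the balls $B_{r_i}(x_i)$ are pairwise disjoint, with $x_i\in E$ and $r_i\leq R$, then $\sum_ir_i^k\leq C(n)R^k$.
\end{lem}

\begin{proof}
By \eqref{flat} and \eqref{Fpoint}, $\dist(x_i,L(x_i,r_i))\leq r_i/4$. So the sets
$$
D_i:=L(x_i,r_i)\cap B_{r_i/2}(x_i)
$$
are disjoint $k$-dimensional disks of radius at least $r_i/4$. Their union $D$ has diameter at most $2R$. We claim that $D$ is $(k,C(n))$-flat on $(0,R]$. Theorem \ref{count} then gives $\sum_ir_i^k\leq C\HH^k(D)\leq CR^k$.

For $x\in D_i$, $z\in D_j$, and $0<r\leq R$, define
$$
\widetilde L(x,r):=L(x_i,\max\{r,r_i\}),\qquad\widetilde F_z(\rho):=2F_{x_j}(4\rho)+r_j^2\rho^n\chi_{\{\rho\geq r_j/2\}}.
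$$
The function $\widetilde F_z$ is nondecreasing, and $\int_0^\infty\widetilde F_z(\rho)\rho^{-n-3}\ud\rho\leq2\cdot4^{n+2}\delta_0+2$.

It remains to check the distance bound. Put $\rho=r+|x-z|$. If $i=j$ and $r\leq r_i$, then $z\in\widetilde L(x,r)$. In every other case,
$$
\max\{r,\,r_i,\,r_j,\,|x_i-x_j|\}\leq2\rho.
$$
This is clear when $i=j$ and $r>r_i$. When $i\neq j$, it follows from $r_i+r_j\leq|x_i-x_j|\leq2|x-z|$. Consequently,
$$
\dist^2(z,\widetilde L(x,r))\leq2\dist^2(x_j,\widetilde L(x,r))+r_j^2\leq2r^{-n}F_{x_j}(4\rho)+r_j^2\leq r^{-n}\widetilde F_z(\rho),
$$
which proves the claim.
\end{proof}

\subsection{Proof of Lemma \ref{step}}
Assume that $\diam E=1$. Let $K\geq2$ be an integer, to be fixed at the end in terms of $n$. Define $\eta$ and $\delta$ by
$$
\eta=\frac1{10K^2},\qquad(n+2)2^{n+2}\delta=\eta^2.
$$
Then $K^2\delta\leq\delta_0$. By \eqref{flat} and \eqref{Fpoint},
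\begin{equation}\label{near}
\dist(z,L(x,r))\leq\eta r\quad\text{if }x,z\in E,\ 0<r\leq10,\text{ and }|x-z|\leq r.
\end{equation}

\smallskip
\emph{Step 1. Stretching.} Pick $x_0\in E$, and let $V\in\bG(n,k)$ be parallel to $L(x_0,1)$. Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. The map
$$
A:=\pi+K\pi^\perp
$$
satisfies $|\xi|\leq|A\xi|\leq K|\xi|$. The planes $AL(x,r)$ and the functions $K^2F_z$ therefore show that $AE$ is $(k,\delta_0)$-flat on $(0,10]$. By \eqref{near}, $|\pi^\perp(x-z)|\leq2\eta$ for $x,z\in E$. Hence $\diam AE\leq1+2K\eta\leq2$.

\smallskip
\emph{Step 2. Steep points.} Call $x\in E$ \emph{steep} if there is $x'\in E$ with $|\pi^\perp(x-x')|>|\pi(x-x')|$. On the points that are not steep, $\pi^\perp$ is a $1$-Lipschitz function of $\pi$. By Lipschitz extension, these points lie on one Lipschitz $k$-graph.

For each steep $x$, choose such an $x'$ and put $r_x:=|A(x-x')|\in(0,2]$. Then
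\begin{equation}\label{short}
|x-x'|\leq2|\pi^\perp(x-x')|\leq2r_x/K.
\end{equation}
By the Vitali covering lemma, there is a countable set $X$ of steep points such that the balls $B_{r_x}(Ax)$, $x\in X$, are disjoint and the sets
$$
E^x:=\{z\in E:|A(z-x)|<5r_x\},\quad x\in X,
$$
cover all steep points. Lemma \ref{pack}, applied to $AE$ with $R=2$, gives
\begin{equation}\label{sumr}
\sum_{x\in X}r_x^k\leq C(n).
\end{equation}
It is essential that this constant does not depend on $K$.

\smallskip
\emph{Step 3. Undoing the stretch.} Fix $x\in X$ and write $r=r_x$. For $z\in E^x$, let $q(z)$ be the orthogonal projection of $Az$ onto the plane $L:=AL(x,5r)$. By \eqref{near},
\begin{equation}\label{proj}
|Az-q(z)|\leq5K\eta r=\frac r{2K}.
\end{equation}
Both $x$ and $x'$ belong to $E^x$. So $\zeta:=q(x)-q(x')$ differs from $A(x-x')$ by at most $r/K$. It follows that $|\zeta|\geq r/2$ and, by \eqref{short}, that $|A^{-1}\zeta|\leq3r/K$. Thus $\nu:=\zeta/|\zeta|$ is a unit vector parallel to $L$ with $|A^{-1}\nu|\leq6/K$.

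The set $q(E^x)$ lies in a $k$-dimensional cube in $L$ of side $10r$ with one edge parallel to $\nu$. Cut this cube into $K^{k-1}$ boxes, of length $10r$ along $\nu$ and $10r/K$ along the other edges. If $q(z_1)$ and $q(z_2)$ lie in the same box, then \eqref{proj} gives
$$
A(z_1-z_2)=s\nu+w,\qquad|s|\leq10r,\quad|w|\leq(10\sqrt n+1)r/K.
$$
Applying $A^{-1}$, we find $|z_1-z_2|\leq C(n)r/K$. So $E^x$ is a union of at most $K^{k-1}$ sets of diameter at most $C(n)r_x/K$. Let $\{E_j\}$ list these sets for all $x\in X$. By \eqref{sumr},
$$
\sum_j(\diam E_j)^k\leq C(n)K^{k-1}\sum_{x\in X}\Big(\frac{r_x}K\Big)^k\leq\frac{C(n)}K.
$$
We choose $K=K(n)$ so that the right side is at most $\frac12$.\qed

\section{Proof of main theorems}\label{main}

\subsection{Proof of Theorem \ref{volthm}}
Let $E=S^k_{\va,r}(u)\cap B_1$ and $\sigma=r/\ga$. If $\sigma\geq1$, then \eqref{vol} holds because $B_r(E)\subset B_2$. Otherwise, Proposition \ref{planes} shows that $E$ is $(k,n\Lambda'/\ga)$-flat on $(\sigma,1]$. By Theorem \ref{count}, a maximal $\sigma$-separated subset of $E$ has at most $C\sigma^{-k}$ points. The balls of radius $2\sigma$ about these points cover $B_r(E)$, which proves \eqref{vol}.

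For $R\leq1$, the same two results with $\sigma=0$ give $\HH^k(S^k_\va(u)\cap B_R(x))\leq CR^k$. For $R>1$, it suffices to cover $B_{10}$ by $C(n)$ unit balls.\qed

\subsection{Proof of Theorem \ref{rectthm}}
Take $\Lambda=\theta_{40}(u,0)$. By \eqref{bound} and dominated convergence, $J_r(u,x)\to0$ as $r\to0^+$ for every $x\in B_{10}$.

\smallskip
\emph{Step 1. Rectifiability of $S^k_\va(u)$.} Let $\delta$ be as in Proposition \ref{rect}. The set $S^k_\va(u)$ is the union of the sets
$$
\{x\in S^k_\va(u):J_{3/m}(u,x)\leq\ga\delta/n\},\quad m=1,2,\dots
$$
Split the $m$-th set into finitely many pieces of diameter at most $2/m$. By Proposition \ref{planes}, each piece is $(k,\delta)$-flat on $(0,1/m]$. By Proposition \ref{rect}, countably many Lipschitz $k$-graphs cover $S^k_\va(u)$ up to an $\HH^k$-null set.

\smallskip
\emph{Step 2. The common plane of symmetry.} As in \cite{NV17,FWZ24}, this plane is the tangent plane. Let $\Sigma$ be one of the graphs from Step 1. The functions $J_r(u,\cdot)$ are Borel and decrease to zero as $r\to0^+$. By Egorov's theorem, $\Sigma\cap B_{10}$ is, up to an $\HH^k$-null set, a countable union of Borel sets $E$ with
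\begin{equation}\label{unif}
\lim_{r\to0^+}\sup_{z\in E}J_r(u,z)=0.
\end{equation}
Apply Rademacher's theorem and the Lebesgue density theorem in the base of the graph. For $\HH^k$-a.e.\ $x\in E$, they provide $V\in\bG(n,k)$ such that $\dist(x+r\xi,E)=o(r)$ for every $\xi\in V$.

Fix such an $x$, and let a tangent pair $(v,\mu)$ arise from $u_i=T_{x,r_i}u$. Given $\xi\in V$, choose $\xi_i\to\xi$ with $x+r_i\xi_i\in E$. By \eqref{unif}, both $J_R(u_i,0)$ and $J_R(u_i,\xi_i)$ tend to zero for every $R$. By \eqref{J1}, the functions
$$
H_0u_i\quad\text{and}\quad\xi_i\cdot\na u_i=H_0u_i-H_{\xi_i}u_i
$$
tend to zero in $L^2_{\loc}(\R^n)$. So does $\xi\cdot\na u_i$, since $\na u_i$ is bounded in $L^2_{\loc}$. By Lemma \ref{limit}, $(v,\mu)$ is $k$-symmetric with respect to $V$. This proves the theorem for $S^k_\va(u)$.

\smallskip
\emph{Step 3. The set $S^k(u)$.} Let $x\in S^k(u)$. We claim that there is an integer $m\geq1$ such that $u$ is not $(k+1,1/m)$-symmetric in any $B_s(x)\subset B_{40}$ with $s<1/m$.

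Suppose not. Then, by Corollary \ref{tangent}, some tangent pair $(v,\mu)$ at $x$ is a limit on $B_1$ of pairs that are $(k+1)$-symmetric with respect to subspaces $V_m\to V$. The equations \eqref{inv} pass to the limit in $B_1$. Since $(v,\mu)$ is homogeneous, it is $(k+1)$-symmetric, contrary to $x\in S^k(u)$.

Now choose a rational $s\in(0,1/m)$ and $x_0\in\mathbb Q^n$ with $x\in B_s(x_0)$ and $B_{40s}(x_0)\subset B_{40}$. The claim gives
$$
x\in x_0+sS^k_{1/m}(T_{x_0,s}u).
$$
There are countably many sets of this form, and rescaling preserves tangent pairs. Steps 1 and 2, applied to each $T_{x_0,s}u$, finish the proof.\qed

\subsection{Proof of Corollary \ref{regcor}}
Let $k=n-\lceil\al\rceil$, so that $k+1>n-\al$. Suppose that $(v,\mu)$ is $(k+1)$-symmetric with respect to $V$. For large $R$, the ball $B_R$ contains at least $cR^{k+1}$ disjoint unit balls centered on $V$. Hence $cR^{k+1}\mu(B_1)\leq\mu(B_R)=R^{n-\al}\mu(B_1)$, which forces $\mu=0$.

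Choose $\va>0$ such that every measure $\mu'$ with $d(\mu',0)<\va$ satisfies $2^{n-\al}\mu'(B_{1/2})\leq\va_0$. Let $0<r<1$ and $x\in B_1\setminus S^k_{\va,r}(u)$. Then $\theta_{s/2}(u,x)\leq\va_0$ for some $s\in[r,1)$. By Proposition \ref{epsreg}, $w:=T_{x,r}u$ satisfies $|w|\leq C$ in $B_{1/128}$. In particular, $x\notin\sing(u)$.

We claim that $\|w\|_{C^j(B_{1/256})}\leq C$. For $j\leq1$, this is the interior gradient estimate. If $2\leq j<p+2$, or if $p$ is an odd integer, then $t\mapsto|t|^{p-1}t$ is locally $C^{j-2,\beta}$ for some $\beta>0$, and Schauder estimates apply. If $u$ does not change sign, we use Harnack's inequality in $B_{1/200}$. Either $w$ vanishes there, or $\widetilde w=w/w(0)$ lies between two positive constants and solves $-\Delta\widetilde w=|w(0)|^{p-1}\widetilde w^p$. In the latter case, Schauder estimates of every order apply to $\widetilde w$.

For a small $c=c(j,n,p)\in(0,1)$, the claim gives
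$$
\sum_{i=0}^j(cr)^i|D^iu(x)|\leq Cr^{-a}\leq(cr)^{-a}.
$$
Thus both sets in \eqref{reg}, taken at radius $cr$, lie in $B_r(S^k_{\va,r}(u)\cap B_1)$. Theorem \ref{volthm} proves \eqref{reg} for radii less than $c$, and for radii in $[c,1]$ it is trivial. Finally, for $\lambda\geq1$, we take $r=\lambda^{-1/(a+j)}$ in \eqref{reg} to get $\cL^n(\{x\in B_1:|D^ju|>\lambda\})\leq C\lambda^{-q_j}$. For $\lambda<1$, this bound is trivial as well.\qed

\begin{rem}\label{counter}
Some restriction in Corollary \ref{regcor} is necessary. Suppose that $p$ is not an integer, and let $g$ solve $g''=-|g|^{p-1}g$ with $g(0)=0$ and $g'(0)=1$. Then $u(y)=g(y_1)$ is a bounded $C^2$ solution, hence stationary. Inverting $t=\int_0^{g(t)}(1-\frac2{p+1}s^{p+1})^{-1/2}\ud s$ for small $t>0$ gives $g(t)=t\Psi(t^{p+1})$, where $\Psi$ is analytic near $0$ and $\Psi'(0)\neq0$. So $|g^{(j)}(t)|\geq ct^{p+2-j}$ for $j>p+2$ and small $t>0$. For small $r$, the second set in \eqref{reg} then has measure at least $cr^{(j+a)/(j-p-2)}$. The exponent tends to $1$ as $j\to\infty$, so \eqref{reg} fails for large $j$. This does not affect Theorems \ref{volthm} and \ref{rectthm}.
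\end{rem}

\end{document}
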